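\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{indentfirst,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem*{question}{Question}
\newtheorem{criterion}{Criterion}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\def\Hom{\operatorname{Hom}}
\def\Eu{\operatorname{Eu}}
\def\Res{\operatorname{Res}}
\def\Exp{\operatorname{Exp}}
\def\Flag{\operatorname{Flag}}
\def\C{\mathbb{C}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\PP{\mathcal{P}}
\def\Jtw{\widetilde{J}^{tw,Y}}
\def\bQ{\bar{Q}}
\def\t{\mathbf{t}}
\def\f{\mathbf{f}}
\def\one{\mathbf{1}}

\title{Quantum K-theory of flag varieties via free Chern roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we give a short proof of Yan's theorem that the big $\J$-function of a partial flag variety, in genus-zero permutation-invariant quantum K-theory, is obtained from one $q$-hypergeometric series by Weyl-invariant difference operators. The difficult part of the theorem is a recursion for the residues of a series whose individual terms have multiple and spurious poles. We treat the Chern roots of the tautological bundles as independent variables. The poles then become simple, and a shift of the summation index both removes the unwanted ones and evaluates the remaining residue. Neither the Gromov--Witten theory of the abelian quotient nor its spaces of broken orbits are needed.
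\end{abstract}

\section{Introduction}

Quantum K-theory, founded by Givental \cite{G:WDVV} and Lee \cite{Lee}, replaces the intersection numbers of Gromov--Witten theory by holomorphic Euler characteristics on moduli spaces of stable maps. Flag varieties were among its first examples \cite{GL}. The genus-zero permutation-invariant theory of a target $X$ is encoded in its \textbf{big $\J$-function}, whose image is a cone $\L^X$.

When line bundles generate the K-ring of $X$, Givental \cite{G:8,G:10} recovers this cone from any one of its points by difference operators in the Novikov variables. For a partial flag variety, one point is supplied by Quot scheme or quasimap methods \cite{Taipale,Wen,ZZ}, but in general there are too few line bundles. Givental and Yan \cite{GY}, for grassmannians, and Yan \cite{Yan}, for all partial flag varieties, resolved this by borrowing the difference operators of an associated toric variety. The second case required a much longer argument than the first.
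\begin{question}
Can the cone of a flag variety be determined by a residue computation as direct as the one for a projective space?
\end{question}
We show that it can.

\subsection{Main theorem}

Let $X=\Flag(v_1,\dots,v_n;N)$, with tautological bundles $V_1\subset\dots\subset V_n\subset V_{n+1}=\C^N$, and put $v_{n+1}=N$. The Novikov variable $Q_i$ records the degree of $V_i^\vee$. We work equivariantly for the diagonal torus $T$, with characters $\Lambda_1,\dots,\Lambda_N$.

The variety $X$ is a GIT quotient of $\bigoplus_i\Hom(\C^{v_i},\C^{v_{i+1}})$ by $\prod_iGL(v_i)$. The quotient $Y$ by the maximal torus has tautological line bundles $P_{is}$ and Novikov variables $Q_{is}$, for $1\le i\le n$ and $1\le s\le v_i$. The Weyl group $W=\prod_iS_{v_i}$ permutes the second indices of both. For an integer $c$ put
\[
(w)_c=\prod_{l=1}^{c}(1-wq^l)\quad(c\ge0),\qquad (w)_c=\prod_{l=c+1}^{0}(1-wq^l)^{-1}\quad(c<0).
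\]
With the conventions $P_{n+1,r}=\Lambda_r$, $d_{n+1,r}=0$ and $Q^d=\prod Q_{is}^{d_{is}}$, the starting point is
\begin{equation}\label{Jtw}
\Jtw=(1-q)\sum_{d\ge0}Q^d\prod_{i=1}^n
\frac{\prod_{s,r\le v_i,\ s\ne r}\,(yP_{is}/P_{ir})_{d_{is}-d_{ir}}}
{\prod_{s\le v_i,\ r\le v_{i+1}}(P_{is}/P_{i+1,r})_{d_{is}-d_{i+1,r}}}.
\end{equation}

Let $x_{is}=P_{is}q^{Q_{is}\partial_{Q_{is}}}$, so that $x_{is}$ multiplies $Q^d$ by $P_{is}q^{d_{is}}$. Consider difference operators $D=\sum_\beta c_\beta(Q,q)x^\beta$ which are Laurent polynomials in $x$ and $q$ with adically small coefficients (see Section \ref{Jfunc}). The group $\PP$ of \textbf{pseudo-finite-difference operators} is generated by
\begin{equation}\label{generators}
e^D\qquad\text{and}\qquad \Exp(D)=\exp\sum_{k>0}\frac{\sum_\beta\Psi^k(c_\beta)\,x^{k\beta}}{k(1-q^k)},
\end{equation}
where $\Psi^k$ are the Adams operations.\footnote{The numerator is written $\Psi^k(D(Pq^{kQ\partial_Q},Q,q))$ in \cite{G:10,Yan}. Ordering $Q$ and $x$ differently would change the exponent by a small difference operator with Laurent polynomial coefficients. Our proofs cover such exponents too.} Let $\PP^W$ be its subgroup of $W$-invariant elements. To \textbf{specialize} a $W$-invariant series means to put $Q_{is}=Q_i$ and $y=1$, and to read $P_{i1},\dots,P_{iv_i}$ as the K-theoretic Chern roots of $V_i$.

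\begin{theorem}[{Yan \cite[Theorem 1]{Yan}}]\label{main}
Specialization maps the orbit $\PP^W\cdot\Jtw$ into $\L^X$, and every point of $\L^X$ is obtained in this way.
\end{theorem}

The proof shows that a single operator $\Exp(D)$ suffices to reach any given point. It also gives the non-equivariant statement (Remark \ref{noneq}). We do not revisit the twisted theories and mirrors studied in the later sections of \cite{Yan}.

\subsection{Fixed point localization}

Theorem \ref{main} is an instance of the abelian/non-abelian correspondence, developed in cohomology in \cite{BCK,CKS}. Ciocan-Fontanine and Koto \cite{CFKoto} recently proved a cohomological mirror theorem for flag bundles, taking the flag variety case of \cite{CKS} as an input. In K-theory, the only earlier proof of Theorem \ref{main} that we know is Yan's.

Like that proof, ours rests on Givental's characterization of $\L^X$ by fixed point localization \cite{G:2}, which follows Brown \cite{Brown}. Together with the formula for the cone of a point, this is the only result of quantum K-theory that we assume. It requires the restrictions of a series to the fixed points to have, away from $0$, $\infty$ and the roots of unity, only certain simple poles with prescribed residues. For flag varieties the poles coming from different levels $i$ of \eqref{Jtw} collide. Yan separates them by enlarging the torus acting on $Y$, and uses the recursion of the twisted theory of $Y$. He then cancels the unwanted terms by localization on spaces of balanced broken orbits, followed by a resummation.

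We keep Yan's idea of separating the poles by extra parameters, but take the Chern roots themselves as the parameters. This lets us put $y=1$ and $Q_{is}=Q_i$ from the start, and work with a symmetric function of the $P_{is}$. Two elementary facts then suffice:
\begin{itemize}
\item the series has no pole where two Chern roots of the same $V_i$ coincide;
\item every tail of the series is an explicit multiple of the whole series at shifted Chern roots.
\end{itemize}
The first was noted for grassmannians in \cite[\S2]{GY}. The second underlies the toric residue computations of \cite{Brown,G:2}. The new point is that, for free Chern roots, they combine to remove the unwanted poles one level at a time (Lemma \ref{removable}). The checks at roots of unity follow \cite{G:4,G:10,GY}, and the final successive approximation is a variant of the argument in \cite{G:8}.

\subsection{Structure}

Section \ref{prelim} fixes conventions and states the localization criterion. In Section \ref{nonab} we describe the specialized orbit and check the first condition of the criterion. Section \ref{recursion} proves the second condition, and Section \ref{recon} shows that the whole cone is covered.

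\section{Preliminaries}\label{prelim}

\subsection{K-rings and fixed points}\label{fixed}

The ring $K_T(X)$ is a free $\C[\Lambda^{\pm1}]$-module, and every class is a $W$-invariant Laurent polynomial in the Chern roots $P_{is}$. A class $\f$ is determined by its restrictions $\f_a$ to the fixed points.

A fixed point is a chain of subsets $a=(A_1\subset\dots\subset A_{n+1}=\{1,\dots,N\})$ with $|A_i|=v_i$. \emph{When working at $a$, we label the variables $P_{is}$, $Q_{is}$, $d_{is}$ of level $i$ by $s\in A_i$.} For $W$-invariant expressions the labelling is immaterial. Restriction to $a$ is then the substitution $P=P^a$, where $P^a_{is}=\Lambda_s$.

Let $\ell_a(s)=\min\{i: s\in A_i\}$. The characters of $T_aX$ are the $\Lambda_r/\Lambda_s$ with $\ell_a(s)<\ell_a(r)$. Such a character is tangent to a unique invariant curve $ab\simeq\C P^1$, where $b$ is obtained from $a$ by exchanging $s$ and $r$. On this curve each $V_i$ is a sum of equivariant line bundles with characters $\Lambda_t$, $t\in A_i$, at $a$. The summands with $t=s$ and $\ell_a(s)\le i<\ell_a(r)$ have degree $-1$, and the others have degree $0$. In particular, the curve has Novikov monomial $Q^{[ab]}=\prod_{\ell_a(s)\le i<\ell_a(r)}Q_i$.

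\subsection{$\J$-functions}\label{Jfunc}

Fix a $\C$-algebra $B$ with $\C$-linear Adams operations and a multiplicative filtration $B=B^0\supset B^1\supset\cdots$, for instance by the powers of an ideal. We make the usual convergence assumption $\Psi^k(B^\nu)\subset B^{k\nu}$ (cf.\ \cite[\S3]{GY}). The ground rings $R^X$ and $R^Y$ are the completions of $B[\Lambda^{\pm1},Q_i]$ and $B[\Lambda^{\pm1},Q_{is}]$, where the Novikov variables have order $1$ and the $\Lambda_s$ have order $0$. The operation $\Psi^k$ raises each of $\Lambda,Q,q$ to the $k$-th power. (The coefficients of operators may also involve $y^{\pm1}$. This changes nothing, since we put $y=1$ first.)

An expression is \textbf{small} if its coefficients have order at least $1$. The terms ``Laurent polynomial'' and ``rational function'', and all statements about poles, are understood modulo each step of the filtration.

Let $\K_+$ be the space of Laurent polynomials in $q$ with coefficients in $K_T(X)\otimes_{\C[\Lambda^{\pm1}]}R^X$. Let $\K$ be obtained from it by inverting all $1-\chi q^l$, with $\chi$ a character of $T$ and $l\ge1$. Then $\K=\K_+\oplus\K_-$, where $\K_-$ consists of the functions regular at $0$ and vanishing at $\infty$. For small $\t\in\K_+$ the big $\J$-function is
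\[
\J^X(\t)=1-q+\t(q)+\sum_{m,d,\alpha}\prod_iQ_i^{d_i}\,\phi^\alpha
\Big\langle\frac{\phi_\alpha}{1-qL_0},\t(L_1),\dots,\t(L_m)\Big\rangle^{S_m}_{0,m+1,d}.
\]
Here $\{\phi_\alpha\}$ and $\{\phi^\alpha\}$ are Poincar\'e dual bases, and the $L_i$ are the cotangent lines on the space $X_{0,m+1,d}$ of stable maps. The bracket is the $S_m$-invariant part of the equivariant Euler characteristic. The last sum lies in $\K_-$, so a point $\f$ of the image $\L^X$ is determined by its projection $[\f]_+=1-q+\t$.

\subsection{Recursive characterization}

We use the following result of Givental \cite{G:2}, combined with his formula for the cone of a point (\cite{G:3}, \cite[Theorem 2]{G:10}). For the form stated here, valid whenever fixed points and one-dimensional orbits are isolated, see \cite[\S\S2--3]{GY}. Scalars are extended to $\C(\Lambda)$ in (i), and to its algebraic closure in (ii).

\begin{criterion}\label{criterion}
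Let $\f\in\K$ be such that $\f-(1-q)$ is small. Then $\f\in\L^X$ if and only if the following hold at every fixed point $a$.
\begin{itemize}
\item[(i)] $\f_a$ belongs to the set $\L^{pt}$ of functions
\[
(1-q)\exp\Big(\sum_{k>0}\frac{\Psi^k(\tau)}{k(1-q^k)}\Big)\big(1+\rho(q)\big),
\]
where $\tau$ is a small scalar and $\rho$ is a small rational function without poles at roots of unity.
\item[(ii)] Apart from $0$, $\infty$ and roots of unity, $\f_a$ has at most simple poles, at the points $\xi$ for which some power $\xi^m$, $m\ge1$, is a character of $T_aX$. If $ab$ is the corresponding curve, then
\[
\Res_{q=\xi}\f_a(q)\frac{dq}{q}=-\frac{Q^{m[ab]}}{m}\,\frac{\Eu(T_aX)}{\Eu(T_\phi X_{0,2,m[ab]})}\,\f_b(\xi).
\]
Here $\phi$ is the $m$-fold cover of $ab$, ramified and marked over $a$ and $b$, with tangent weight $\xi$ over $a$. The class $\Eu$ is multiplicative, with $\Eu(\chi)=1-\chi^{-1}$.
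\end{itemize}
\end{criterion}

Call a small rational function $g(q)$ \textbf{admissible} (the word is borrowed from \cite{KS}) if, for every $m\ge 1$ and every primitive $m$-th root of unity $\zeta$, it has at most a simple pole at $\zeta$ and
\begin{equation}\label{admissible}
\Res_{q=\zeta}g\,\frac{dq}{q}=\frac{\Psi^m(S)}{m^2},\qquad\text{where }S=\Res_{q=1}g\,\frac{dq}{q}.
\end{equation}
The exponent in (i) has residue $-\sum_{m|k}\Psi^k(\tau)/k^2$ at $\zeta$, and $\tau\mapsto-\sum_k\Psi^k(\tau)/k^2$ is a bijection on small scalars. Hence
\[
\L^{pt}=\{(1-q)e^g:\ g\text{ admissible}\}.
\]
We use the same notation over $R^Y$.

\subsection{Invariance under pseudo-finite-difference operators}

The next lemma is due to Givental (\cite{G:4}, \cite[Theorem 3 and Proposition 1]{G:10}). We include a proof, since our functions may have poles away from the roots of unity.

\begin{lemma}\label{point}
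Let
\[
E=\sum_\beta c'_\beta\,q^{\beta\cdot Q\partial_Q}+\sum_{k>0}\sum_\beta\frac{\Psi^k(c_\beta)}{k(1-q^k)}\,q^{k\beta\cdot Q\partial_Q},
\]
where $c_\beta,c'_\beta$ are small Laurent polynomials in $q$ over $R^Y$, almost all zero modulo each step of the filtration. Then $e^E$ preserves $\L^{pt}$. In particular, so does every element of $\PP$ after the substitution $P=P^a$.
\end{lemma}

\begin{proof}
Write $e^{tE}e^{g}=e^{g_t}$, so that $\partial_tg_t=e^{-g_t}E(e^{g_t})$. Since $E$ is small, Picard iteration for this equation converges adically, and the iterates are polynomial in $t$ to each order. Admissible functions form a closed $\C$-linear subspace. It therefore suffices to show that $e^{-g}E(e^g)$ is admissible whenever $g$ is.

Put $u_\beta=e^{-g}q^{\beta\cdot Q\partial_Q}(e^g)=\exp\big(g(q^\beta Q,q)-g(Q,q)\big)$. Let $\zeta$ have order $m$. At $q=\zeta e^h$ we have $g=\Psi^m(S)/(m^2h)+O(1)$, and $\Psi^m(S)$ is a series in the $Q_{is}^m$. Thus $u_\beta$ is regular at $\zeta$, and
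\[
u_{m\beta}|_{q=\zeta}=\exp\Big(\frac1m\,\beta\cdot Q\partial_Q\Psi^m(S)\Big)
=\Psi^m\big(\exp(\beta\cdot Q\partial_QS)\big)=\Psi^m\big(u_\beta|_{q=1}\big).
\]
So $e^{-g}E(e^g)$ has at most a simple pole at $\zeta$, coming from the terms with $k=mj$. Its residue against $dq/q$ is
\[
-\frac{1}{m^2}\Psi^m\Big(\sum_{j>0}\sum_\beta\frac{\Psi^j(c_\beta)\,u_{j\beta}}{j^2}\Big|_{q=1}\Big),
\]
which has the form \eqref{admissible}.
\end{proof}

\section{Non-abelian localization}\label{nonab}

This section and the next prove the first half of Theorem \ref{main}.

\begin{theorem}\label{into}
For every $O\in\PP^W$, the specialization of $O\Jtw$ lies on $\L^X$.
\end{theorem}

\subsection{Reduction to a symmetric series}\label{reduction}

From now on the $P_{is}$, $i\le n$, are independent variables. Let $H_d(P)$ be the product over $i$ in \eqref{Jtw}, taken at $y=1$. The definition of $(w)_c$ gives
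\begin{equation}\label{elementary}
(w)_{c+c'}=(w)_c\,(wq^c)_{c'},\qquad (w)_c\,(w^{-1})_{-c}=(-w)^cq^{c(c-1)/2}\,\frac{1-wq^c}{1-w}.
\end{equation}
By the second identity, and because $d_{i+1,r}\ge0$,
\begin{equation}\label{denominator}
H_d(P)=\frac{\text{a Laurent polynomial in }P,\Lambda,q}
{\prod_{i}\prod_{s<r}(P_{is}-P_{ir})\cdot\prod_{i,s,r}\prod_{l=1}^{d_{is}}(1-q^lP_{is}/P_{i+1,r})}.
\end{equation}

Write $\bQ^d=\prod_{i,s}Q_i^{d_{is}}$ and $Pq^d=(P_{is}q^{d_{is}})$. For $F\in\C[P^{\pm1}]^W$ put
\[
I^F(P;q)=\sum_{d\ge0}\bQ^d\,F(Pq^d)\,H_d(P).
\]
Insertions of this kind are familiar from big $I$-functions \cite{CK} and from vertex functions with descendants \cite{Okounkov}. The first identity in \eqref{elementary} says that $H_{\delta+d}(P)=H_\delta(P)H_d(Pq^\delta)$. Summing over $d\ge0$ gives, for every $\delta\ge0$, the \textbf{tail identity}
\begin{equation}\label{tail}
\sum_{d\ge\delta}\bQ^d\,F(Pq^d)\,H_d(P)=\bQ^\delta\,H_\delta(P)\,I^F(Pq^\delta;q).
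\end{equation}

\begin{lemma}\label{poles}
The coefficient of each monomial in $Q_1,\dots,Q_n$ in $I^F$ is, for $L$ large, a $W$-invariant Laurent polynomial divided by
\[
\Delta=\prod_{l=1}^L\prod_{i,s,r}(1-q^lP_{is}/P_{i+1,r}).
\]
\end{lemma}

\begin{proof}
The coefficient is a finite sum over a $W$-stable set of $d$, so it is a $W$-invariant function of $P$. So is $\Delta$. By \eqref{denominator}, their product times $\prod_i\prod_{s<r}(P_{is}-P_{ir})$ is a Laurent polynomial. It is anti-invariant, hence divisible by this Vandermonde product.
\end{proof}

As an element of $K_T(X)[q]$, $\Delta$ satisfies $\prod_a(\Delta-\Delta_a)=0$. It therefore divides $\prod_a\Delta_a$, and is invertible in $\K$. So $I^F$ defines an element of $\K$, with restrictions $I^F_a(q)=I^F(P^a;q)$.

Now let $O\in\PP^W$. Expanding the exponentials \eqref{generators} and moving the Novikov variables to the left, we write it uniquely as $O=\sum_{c\ge0}Q^cF_c(x)$. Each $F_c$ is a Laurent polynomial in $x$, whose coefficients have poles in $q$ only at $0$, $\infty$ and roots of unity. The specialization of $O\Jtw$ is
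\[
\f=(1-q)\sum_{d\ge0}\bQ^d\Big(\sum_c\bQ^cF_c(Pq^d)\Big)H_d(P).
\]
Since $O$ is $W$-invariant, $\sum_c\bQ^cF_c$ is a $W$-invariant Laurent polynomial. Expanding it in a basis $\{G_\alpha\}$ of $\C[P^{\pm1}]^W$, we obtain a convergent sum
\begin{equation}\label{combination}
\f=\sum_\alpha\gamma_\alpha(q)\,I^{G_\alpha},
\end{equation}
where the scalars $\gamma_\alpha(q)$ have poles only at $0$, $\infty$ and roots of unity. Thus $\f\in\K$, and clearly $\f-(1-q)$ is small. It remains to check the two conditions of Criterion \ref{criterion}.

\subsection{Condition (i)}\label{condi}

The substitution $Q_{is}=Q_i$ commutes with the Adams operations. By Lemma \ref{point}, it is therefore enough to show that $(1-q)\sum_dQ^dH_d(P^a)\in\L^{pt}$. Separating the factors with trivial character, we have
\[
H_d(P^a)=\prod_{i=1}^n\prod_{s\in A_i}\frac{1}{(1)_{d_{is}-d_{i+1,s}}}\cdot\prod(\chi)_{\beta\cdot d}^{\pm1}.
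\]
The last product runs over a finite list, independent of $d$, of characters $\chi\ne1$ and integer vectors $\beta$.

First omit that product. Since $1/(1)_c=0$ for $c<0$, the sum is then over arbitrary $c_{is}=d_{is}-d_{i+1,s}\ge0$. Moreover $Q^d=\prod M_{is}^{c_{is}}$, with $M_{is}=Q_{\ell_a(s),s}\cdots Q_{is}$. Euler's identity
\[
\sum_{c\ge0}\frac{M^c}{(1)_c}=\exp\sum_{k>0}\frac{M^k}{k(1-q^k)}
\]
shows that we get a point of $\L^{pt}$, with $\tau=\sum M_{is}$.

Next adjoin a small variable $\mu$ with $\Psi^k(\mu)=\mu^k$, and restore the omitted factors with $\mu\chi$ in place of $\chi$. By Lemma \ref{point} we stay in $\L^{pt}$, because
\[
(\mu\chi)_{\beta\cdot d}^{\pm1}\,Q^d=\exp\Big(\pm\sum_{k>0}\frac{(\mu\chi q)^k\,(q^{k\beta\cdot Q\partial_Q}-1)}{k(1-q^k)}\Big)Q^d.
\]
Write the result as $(1-q)e^g$. In each degree in $Q$, the Laurent coefficients of $g$ at a root of unity $\zeta$ are rational functions of $\mu$, whose denominators are products of factors $1-\mu\chi\zeta^l$. As $\chi\ne1$, they are regular at $\mu=1$. Admissibility is a list of identities among these functions and their images under the Adams operations. The identities hold as power series in $\mu$, hence as rational functions, hence at $\mu=1$. This proves Condition (i).

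\section{The recursion}\label{recursion}

Condition (ii) is linear over functions of $q$ whose poles lie at $0$, $\infty$ and roots of unity. In view of \eqref{combination}, the following proposition completes the proof of Theorem \ref{into}.

\begin{proposition}\label{proprec}
For every $F\in\C[P^{\pm1}]^W$, the series $I=I^F$ satisfies Condition (ii).
\end{proposition}

We work over the algebraic closure of $\C(\Lambda)$, coefficient by coefficient in $Q_1,\dots,Q_n$. By Lemma \ref{poles}, a pole $\xi$ of $I_a$ other than $0$, $\infty$ or a root of unity satisfies
\[
\xi^m=\Lambda_r/\Lambda_s\qquad\text{for some }s\ne r\text{ and }m\ge1.
\]
Fix any solution $\xi$ of such an equation. It determines $s$, $r$ and $m$. Put $j=\ell_a(s)$ and $k=\ell_a(r)$. We must show that $I_a$ is regular at $\xi$ if $j\ge k$, and has at most a simple pole with the prescribed residue if $j<k$.

Call a level $i\le n$ \textbf{shared} if $A_i$ contains both $s$ and $r$. We set one Chern root free on each shared level. That is, we define $P^a(p)$ by
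\[
P_{is}=p_i\quad\text{for shared }i,\qquad P_{it}=\Lambda_t\quad\text{for all other }(i,t).
\]
Let $U$ be the torus with coordinates $p_i$ and $q$, and let $o\in U$ be the point where all $p_i=\Lambda_s$ and $q=\xi$. Consider the rational function
\[
f_a(p,q)=I(P^a(p);q)
\]
on $U$. It restricts to $I_a(q)$ when all $p_i=\Lambda_s$.

Among the factors in the denominator of \eqref{denominator} or in $\Delta$, only those of the form $1-q^mP_{is}/P_{i+1,r}$, with $s\in A_i$ and $r\in A_{i+1}$, vanish at $o$. On $U$ they become
\begin{equation}\label{list}
z_i=1-q^mp_i/\Lambda_r\quad(i\text{ shared}),\qquad z=1-q^m\Lambda_s/\Lambda_r\quad(i=k-1,\text{ only if }j<k).
\end{equation}
Each occurs at most once, and near $o$ they cut out distinct smooth hypersurfaces. Step I shows that the $z_i$ are not poles of $f_a$. Step II computes the residue along $z$.

\subsection{Special case of $X=\Flag(1,2;3)$}

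This example is only an illustration. Take $A_1=\{1\}$, $A_2=\{1,2\}$ and $(s,r,m)=(1,2,1)$. Level $2$ is shared. Write $p=p_2$, $u=p/\Lambda_2$ and $d=(d_{11};d_{21},d_{22})$. Two of the terms of degree $Q_1^2Q_2^2$ are
\begin{align*}
H_{(2;2,0)}&=\frac{qu^2}{(1-u)(1-qu)\,(\Lambda_1/\Lambda_2)_2\prod_{t=1,3}(p/\Lambda_t)_2},\\
H_{(2;1,1)}&=\frac{1}{(1-q)(1-qu)\,(\Lambda_1/\Lambda_2)_1(\Lambda_1/p)_1\prod_{t=1,3}(p/\Lambda_t)_1(\Lambda_2/\Lambda_t)_1}.
\end{align*}
At $p=\Lambda_1$ each has a double pole at $q=\Lambda_2/\Lambda_1$. For free $p$ it splits into the simple factors $z=1-q\Lambda_1/\Lambda_2$ and $z_2=1-qu$. Along $z_2=0$ the two residues are opposite, and the two values of $Pq^d$ differ by a transposition. So only the pole along $z$ survives in the sum, for any symmetric $F$.

\subsection{General case: Step I}

\begin{lemma}\label{removable}
If $j\ge k$, then $f_a$ is regular at $o$. If $j<k$, then $zf_a$ is regular at $o$.
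\end{lemma}

\begin{proof}
Since $U$ is smooth, by \eqref{list} it suffices to show that $f_a$ is regular at the generic point of $Z_i=\{z_i=0\}$ for each shared level $i$. By \eqref{denominator}, the summands of $I$ with $d_{is}<m$ are regular there. By \eqref{tail}, the others add up to
\[
Q_i^m\,H_\delta(P)\,I(Pq^\delta;q),\qquad\delta=m\one_{is},
\]
where $\one_{is}$ is a standard basis vector. We check that both factors are regular.

By \eqref{elementary}, the numerator of $H_\delta$ in \eqref{denominator} is divisible by $1-q^mP_{is}/P_{ir}$. On $U$ we have $P_{ir}=P_{i+1,r}=\Lambda_r$, so this factor equals $z_i$. It cancels the $z_i$ in the denominator.

On $Z_i$, the variable $q$ and the $p_{i'}$ with $i'\ne i$ are independent coordinates. The $(i,s)$-entry of $Pq^\delta$ is $p_iq^m=\Lambda_r$, so no entry of $Pq^\delta$ depends on $q$. Every factor of $\Delta$ involves a positive power of $q$, so $\Delta(Pq^\delta;q)$ does not vanish identically on $Z_i$. By Lemma \ref{poles}, $I(Pq^\delta;q)$ is regular at the generic point of $Z_i$.
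\end{proof}

The last step is where symmetry is used: two Chern roots of $V_i$ both equal $\Lambda_r$ at $Pq^\delta$, and the individual summands of $I$ may be singular there.

Restricting to $p_i=\Lambda_s$, we see that $I_a$ has only the poles allowed by Condition (ii).

\subsection{General case: Step II}

Suppose $j<k$. Let $b$ be obtained from $a$ by exchanging $s$ and $r$, and put
\[
\delta=m(\one_{js}+\dots+\one_{k-1,s}),\qquad\text{so that }\bQ^\delta=Q^{m[ab]}.
\]
For $j\le i<k-1$ we have $P_{is}=P_{i+1,s}=\Lambda_s$ on $U$. Since $1/(1)_c=0$ for $c<0$, a summand of $I$ vanishes on $U$ unless $d_{js}\ge\dots\ge d_{k-1,s}$. By \eqref{denominator}, it has $z$ in its denominator only if $d_{k-1,s}\ge m$. Hence only the tail $d\ge\delta$ contributes to $zf_a$ along $q=\xi$.

Since $\Lambda_s\xi^m=\Lambda_r$, the point $P^a(p)\xi^\delta$ is $P^b(p)$, once the index $s$ is renamed $r$ on the levels $j,\dots,k-1$. Here $P^b(p)$ is formed with the same $s$ and $r$, and $b$ has the same shared levels as $a$. Now $\ell_b(s)>\ell_b(r)$, so the list \eqref{list} for $b$ does not contain $z$. Thus $\Delta(P^b(p);\xi)\ne0$ for generic $p$, and \eqref{tail} gives
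\begin{equation}\label{residue}
(zf_a)(p,\xi)=Q^{m[ab]}\cdot\big(zH_\delta(P^a(p))\big)\big|_{q=\xi}\cdot f_b(p,\xi).
\end{equation}

By Lemma \ref{removable}, applied to $a$ and to $b$, both $zf_a$ and $f_b$ are regular at $o$. So is $zH_\delta$, because $z$ is the only binomial in the defining product \eqref{Jtw} of $H_\delta$ that vanishes at $o$. Indeed, a binomial involving the indices $s$ and $r$ occurs only if $s$ is taken on a level below $k$, which forces the ratio $P_{k-1,s}/P_{kr}$. The only other candidate is $1-P_{it}/P_{i+1,t}$, and it does not occur since $\delta_{it}\ge\delta_{i+1,t}$ for all $t\in A_i$.

We may therefore put all $p_i=\Lambda_s$ in \eqref{residue}. As $\Res_{q=\xi}\,dq/(qz)=-1/m$, this gives
\begin{equation}\label{almost}
\Res_{q=\xi}I_a(q)\frac{dq}{q}=-\frac{Q^{m[ab]}}{m}\,\big(zH_\delta(P^a)\big)\big|_{q=\xi}\,I_b(\xi).
\end{equation}

It remains to identify the coefficient. Let $\phi:\C P^1\to ab$ be the $m$-fold cover, with $\phi(0)=a$ and tangent weight $\xi$ at $0$. An equivariant line bundle $E$ on $\C P^1$, of degree $c$ and with weight $w^{-1}$ at $0$, satisfies
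\[
H^0(E)-H^1(E)-E|_0=\sum_{l=1}^{c}(w\xi^l)^{-1},
\]
where for $c<0$ the sum means $-\sum_{l=c+1}^0$. The Euler classes of these weights are, one by one, the binomials of $(w)_c$ at $q=\xi$. Apply this to the pull-back of
\[
TX=\sum_{i=1}^n\big(\Hom(V_i,V_{i+1})-\Hom(V_i,V_i)\big).
\]
By Section \ref{fixed}, $\phi^*V_i$ is a sum of line bundles of degrees $-\delta_{it}$ and with weights $\Lambda_t$ at $0$. Also $H^1(\phi^*TX)=0$, since $TX$ is globally generated. So the binomials of $H_\delta(P^a)^{-1}$ at $q=\xi$ are the Euler classes of the weights of
\[
H^0(\phi^*TX)-T_aX=1+T_\phi X_{0,2,m[ab]}-T_aX,
\]
counted with sign. The trivial weight $1$, which comes from the automorphisms of the two-pointed line, corresponds to the single vanishing binomial $z$. Removing it, we obtain
\[
\big(zH_\delta(P^a)\big)\big|_{q=\xi}=\frac{\Eu(T_aX)}{\Eu(T_\phi X_{0,2,m[ab]})}.
\]
Together with \eqref{almost}, this proves Proposition \ref{proprec}, and hence Theorem \ref{into}. \qed

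\section{Explicit reconstruction}\label{recon}

For a small $W$-invariant difference operator $D$, let $\f(D)$ be the specialization of $\Exp(D)\Jtw$. The following statement is the second half of Theorem \ref{main}.

\begin{theorem}\label{onto}
For every small $\t\in\K_+$ there is a small $W$-invariant $D$ such that $\f(D)=\J^X(\t)$.
\end{theorem}

\begin{proof}
We have $\Exp(D)\in\PP^W$, so $\f(D)\in\L^X$ by Theorem \ref{into}. It is therefore enough to achieve $[\f(D)]_+=1-q+\t$. We construct operators $D_\nu$ for which the error
\[
\varepsilon_\nu=1-q+\t-[\f(D_\nu)]_+
\]
has order at least $\nu$, starting with $D_1=0$.

Given $D_\nu$, write $\varepsilon_\nu$ as a $W$-invariant Laurent polynomial in $P$, with coefficients of order at least $\nu$ in $R^X[q^{\pm1}]$. Lift the coefficients to $R^Y[q^{\pm1}]$ without lowering the order, average them over $W$, and replace $P$ by $x$. This gives a $W$-invariant operator $D'$ of order at least $\nu$, such that $D'\cdot1$ specializes to $\varepsilon_\nu$. For $k\ge2$ the operation $\Psi^k$ raises the order of its coefficients to at least $2\nu$. Hence, modulo terms of order at least $\nu+1$,
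\[
\Exp(D_\nu+D')\equiv\Exp(D_\nu)+\frac{D'}{1-q}.
\]
Since $\Jtw-(1-q)$ is small, it follows that $\f(D_\nu+D')\equiv\f(D_\nu)+\varepsilon_\nu$. So we may take $D_{\nu+1}=D_\nu+D'$. The limit $D=\lim D_\nu$ has the required property.
\end{proof}

\begin{remark}\label{noneq}
The operators $D$ and the series \eqref{combination} are defined over $\C[\Lambda^{\pm1}]$, and the denominators allowed in $\K$ stay nonzero at $\Lambda_1=\dots=\Lambda_N=1$. This substitution carries $\J^X$ to the non-equivariant big $\J$-function, and every non-equivariant input or operator has an equivariant lift. So Theorem \ref{main} holds non-equivariantly as well.
\end{remark}

\begin{remark}
As observed in \cite{Yan}, the starting point can be varied. Our proof applies with $\Jtw$ replaced by any $W$-invariant point $O\Jtw$, where $O\in\PP$ need not be invariant. In Section \ref{reduction} one replaces the operator by its average over $W$, which has the same effect on $\Jtw$. Section \ref{condi} does not use the invariance of the operator. The proof of Theorem \ref{onto} uses only that the starting point is $W$-invariant and differs from $1-q$ by a small term.
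\end{remark}

\end{document}
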